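\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\newtheorem*{rk}{Remark}
\newtheorem*{notn}{Notation}

\newcommand{\f}{\mathbb{F}_p}
\newcommand{\A}{\mathscr{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[The Thompson subgroup controls transfer]
{The Thompson subgroup controls transfer for $p \geq 7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a Sylow $p$-subgroup of a finite group $G$, and $J(S)$ its
Thompson subgroup. We prove that $N_G(J(S))$ controls $p$-transfer in $G$
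whenever $p \geq 7$. More generally, it controls mod $p$ cohomology in degrees
up to $n$ if $p > 6\lfloor (n+1)^2/4 \rfloor$, and the same holds in every
saturated fusion system. The main step is a replacement theorem which bounds
the action of a largest abelian subgroup on all the chief factors of a normal
$p$-subgroup at once. Control of transfer fails for $p \leq 3$; the prime $5$
is left open.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
\noindent
For a finite $p$-group $S$, write $\A(S)$ for the set of elementary abelian
subgroups of largest order, and $J(S)$ for the Thompson subgroup which they
generate. One may instead take $\A(S)$ to consist of the abelian subgroups of
largest order: all statements and proofs below hold for either choice.

The Thompson subgroup is usually studied through the action of the members of
$\A(S)$ on abelian normal subgroups. This is how Green, H\'ethelyi and
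Mazza~\cite{GHM} approach Oliver's conjecture that $J(S)$ lies in the subgroup
$\mathfrak{X}(S)$ of~\cite{Oliver}; see~\cite{DuanAn} for recent work. The
conjecture was aimed at the existence and uniqueness of centric linking
systems. Chermak~\cite{Chermak} later proved these, and Glauberman and
Lynd~\cite{GL:fixed} freed the proof from the classification of finite simple
groups, using the control which $J(S)$ exerts over fixed points in abelian
normal subgroups.

We consider the dual question, in which abelian quotients take the place of
abelian normal subgroups: does $J(S)$ control transfer?
Glauberman~\cite{Gl:II} constructed two other characteristic subgroups,
$K_\infty(S)$ and $K^\infty(S)$, which do so for $p \geq 5$; see
also~\cite{Gl:global}, and \cite{DGMP} for fusion systems. These are defined
by a recursion and are much harder to identify than $J(S)$. As far as we know,
control of transfer by the Thompson subgroup itself has not been established
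for any prime. We prove it for all primes greater than five.

\begin{theorem}
\label{thm:transfer}
Let $p \geq 7$ be a prime, $S$ a Sylow $p$-subgroup of a finite group $G$, and
$H$ any subgroup of $G$ containing $N_G(J(S))$. Then
\[
S \cap G' = S \cap H' \quad \text{and} \quad G/O^p(G) \cong H/O^p(H) \, .
\]
\end{theorem}

\begin{rk}
There is no $p$-stability hypothesis. One may take $H = N_G(Z(J(S)))$, and the
special case in which $H$ has a normal $p$-complement is then the
Glauberman--Thompson theorem~\cite{Gl:ZJ} for these primes.
\end{rk}

\noindent
Theorem~\ref{thm:transfer} is the degree one case of a result about
cohomology. Coefficients are in $\f$ unless others are shown. For a fusion
system $\F$ on $S$, we write $H^*(\F) \subseteq H^*(S)$ for the ring of
$\F$-stable elements. For $n \geq 1$ set
\[
b(n) := 6 \left\lfloor (n+1)^2/4 \right\rfloor \, ,
\]
so that $b(1) = 6$ and $b(2) = 12$.

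\begin{theorem}
\label{thm:cohomology}
Let $\F$ be a saturated fusion system on a finite $p$-group $S$, where
$p > b(n)$. Then
\[
H^m(\F) = H^m(N_\F(J(S))) \quad \text{for all $m \leq n$.}
\]
In particular, if $S$ is a Sylow $p$-subgroup of a finite group $G$, then
restriction $H^m(G) \to H^m(N_G(J(S)))$ is an isomorphism for all $m \leq n$.
\end{theorem}

\begin{rk}
So for $p \geq 13$ the Schur multipliers of $G$ and $N_G(J(S))$ have isomorphic
$p$-parts. For Glauberman's subgroups, control of the multiplier at large
primes is due to Holt~\cite{Holt}. Miyamoto~\cite{Miyamoto} extended this to
each fixed degree, with a bound on $p$ which is exponential in the degree.
\end{rk}

\begin{rk}
Theorem~\ref{thm:transfer} fails for $p = 2$, as the symmetric group of degree
four shows. For every odd $p$, control of cohomology fails in degree $(p-1)/2$
by Theorem~\ref{thm:example}. Hence Theorem~\ref{thm:transfer} fails for
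$p = 3$ too, and the bound in Theorem~\ref{thm:cohomology} must grow at least
linearly. We have not been able to decide whether Theorem~\ref{thm:transfer}
holds for $p = 5$.
\end{rk}

\noindent
The proof rests on two results about $p$-groups. The first is a replacement
theorem. The classical ones concern an abelian normal subgroup, or one of
class two; here the normal subgroup is arbitrary.

\begin{theorem}
\label{thm:chief}
Let $p \geq 5$, and let $Q$ be a normal subgroup of a finite $p$-group $S$ with
$J(S) \nleq Q$. Let $\Gamma \leq \Aut(Q)$ contain the automorphisms induced
by~$S$. Then there is an $A \in \A(S)$ with $A \nleq Q$ such that
\begin{enumerate}
\item
\label{enum:six}
$[X,A;6] = 0$ for every $\Gamma$-chief factor $X$ of $Q$;
\item
\label{enum:four}
an element of $\Gamma$ which centralizes each $\Gamma$-chief factor $X$ with
$[X,A;4] = 0$ centralizes all the $\Gamma$-chief factors of~$Q$.
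\end{enumerate}
\end{theorem}

\noindent
The second says that in low degrees, transfers from subgroups which do not
contain $J(S)$ are negligible.

\begin{theorem}
\label{thm:nilpotent}
Let $S$ be a finite $p$-group, where $p > b(n)$, and let $m \leq n$. There are
subspaces $0 = F_0 \subseteq F_1 \subseteq \cdots \subseteq F_l = H^m(S)$ such
that
\[
\tr_Y^S (\varphi^* F_i) \subseteq F_{i-1} \qquad (1 \leq i \leq l)
\]
for every $Y \leq S$ with $J(S) \nleq Y$ and every injective homomorphism
$\varphi \colon Y \to S$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
By \cite[Proposition~5.5]{BLO} there are finitely many subgroups $Y_k \leq S$
and morphisms $\varphi_k \colon Y_k \to S$ in $\F$ such that
$\sum_k \abs{S : Y_k} \equiv 1 \pmod p$, and such that
$\theta = \sum_k \tr_{Y_k}^S \varphi_k^*$ maps $H^m(S)$ onto $H^m(\F)$. Write
$\theta = \theta_0 + \theta_1$, where $\theta_0$ collects the terms with
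$J(S) \leq Y_k$. Then $\theta_1$ is nilpotent by Theorem~\ref{thm:nilpotent}.

Set $\N = N_\F(J(S))$. If $J(S) \leq Y_k$ then $\varphi_k$ permutes $\A(S)$,
and so lies in~$\N$. Otherwise $p$ divides $\abs{S : Y_k}$. Hence $\theta_0$ is
the identity on $H^m(\N)$. This space contains $H^m(\F)$, so it is invariant
under $\theta$, and $\theta = 1 + \theta_1$ is invertible on it. Therefore
$H^m(\N) = H^m(\F)$. The statement for groups follows by the stable elements
theorem of Cartan and Eilenberg.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Both restrictions $H^1(G) \to H^1(H) \to H^1(N_G(J(S)))$ are injective, and
their composite is bijective by Theorem~\ref{thm:cohomology}. So the first is
bijective. For a subgroup $H$ of index prime to $p$, Tate's
theorem~\cite{Tate} says that this implies both assertions.
\end{proof}

\noindent
Several ideas in the proofs are borrowed. Deducing control of transfer from
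small degree on chief factors is the strategy of~\cite{Gl:II,Gl:global}. The
counting in \S\ref{section:tight} goes back to Thompson~\cite{Thompson} and to
Chermak and Delgado~\cite{CD}, and the commutator calculation in
\S\ref{section:chief} is modelled on Glauberman's replacement
theorem~\cite{Gl:ZJ}. The facts about simple Mackey functors are due to
Th\'evenaz and Webb~\cite{TW}. Glauberman and Lynd~\cite{GL:orbit} used the
simple composition factors of low degree cohomology to study higher limits.
Oliver's conjecture is not used.

\emph{Structure of the paper} \quad
Three elementary lemmas are collected in \S\ref{section:degrees}. We set up
the replacement argument in \S\ref{section:tight} and prove
Theorem~\ref{thm:chief} in \S\ref{section:chief}. Mackey functors are
introduced in \S\ref{section:Mackey} and related to elements of small degree
in \S\ref{section:small}. This leads to Theorem~\ref{thm:nilpotent} in
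\S\ref{section:vanishing}. The examples are in \S\ref{section:example}.

\section{Three lemmas on degrees}
\label{section:degrees}
\noindent
From now on $p$ is odd and all groups are finite. Modules are finite
dimensional right modules over~$\f$. If $V$ is an $\f A$-module and $I$ is the
augmentation ideal, then $[V,A;d] = VI^d$. An element $g$ has \emph{degree at
most $d$} on $V$ if $V(g-1)^d = 0$. Filtering by powers of $I$ shows that if
$[V_1,A;d_1] = 0$ and $[V_2,A;d_2] = 0$, then
\begin{equation}
\label{eqn:tensor}
[V_1 \otimes V_2, A; d_1+d_2-1] = 0 = [\Hom(V_1,V_2), A; d_1+d_2-1] \, .
\end{equation}

Suppose that $\Gamma$ acts on a $p$-group $Q$ and induces every inner
automorphism. A \emph{$\Gamma$-chief factor} of $Q$ is a factor of an
unrefinable series of $\Gamma$-invariant subgroups. It is a simple
$\f\Gamma$-module centralized by~$Q$.

\begin{lemma}
\label{lemma:stability}
Let $D$ be a normal $p$-subgroup of $G$, and let $G$ act on an abelian
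$p$-group~$V$. Each $G$-chief factor of $D/C_D(V)$ is isomorphic to a section
of $\Hom(X_1,X_2)$ for some composition factors $X_1,X_2$ of~$V$.
\end{lemma}

\begin{proof}
Take a composition series $0 = V_0 < \cdots < V_l = V$, with $V_i = 0$ for
$i<0$. Let $D_k$ consist of the $x \in D$ with $[V_i,x] \leq V_{i-k}$ for
all~$i$. Then $D_1 = D$, and $D_k = C_D(V)$ for large $k$. Commutation embeds
$D_k/D_{k+1}$ equivariantly in
$\bigoplus_i \Hom(V_i/V_{i-1}, V_{i-k}/V_{i-k-1})$.
\end{proof}

\begin{lemma}
\label{lemma:cohomFactors}
Let $D$ be a normal $p$-subgroup of $G$, and $X$ an $\f G$-module. Each
composition factor of $H^j(D;X)$ is a section of a module
$X_0 \otimes Y_1^* \otimes \cdots \otimes Y_s^*$, where $s \leq j$, where $X_0$
is a composition factor of $X$, and where the $Y_i$ are $G$-chief factors
of~$D$.
\end{lemma}

\begin{proof}
By the long exact sequence we may take $X$ simple. Then $D$ acts trivially and
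$H^j(D;X) = X \otimes H^j(D)$, so we may take $X = \f$. If $D \neq 1$, choose a
minimal normal subgroup $Y$ of $G$ in $Z(D)$. The Lyndon--Hochschild--Serre
spectral sequence has $E_2 = H^*(D/Y) \otimes H^*(Y)$, and $H^*(Y)$ is
generated by two copies of $Y^*$, in degrees one and two. Now use induction
on~$\abs{D}$.
\end{proof}

\noindent
The case $d=2$ of the next result is \cite[Lemma~4.1]{GHL}, which is used
throughout~\cite{GHM}.

\begin{lemma}
\label{lemma:commutator}
Let $g,h$ be elements of a $p$-group $T$ such that $c = [g,h]$ is central. If
$g$ has degree at most $d$ on an $\f T$-module $V$, and $d < p$, then so
does~$c$.
\end{lemma}

\begin{proof}
The operators $\xi = g-1$ and $\eta = c-1$ on $V$ generate a commutative
algebra, in which $\mathfrak{m} = (\xi,\eta)$ is a nilpotent ideal. Each
$gc^k$ is conjugate to $g$, so $(gc^k-1)^d = 0$ and
$(\xi + k\eta)^d \in \mathfrak{m}^{d+1}$. As $d<p$, the elements
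$(\xi+k\eta)^d$ with $0 \leq k \leq d$ span $\mathfrak{m}^d$ modulo
$\mathfrak{m}^{d+1}$. Hence $\mathfrak{m}^d = \mathfrak{m}^{d+1} = 0$.
\end{proof}

\section{Tight submodules}
\label{section:tight}
\noindent
In this section and the next we assume the hypotheses of
Theorem~\ref{thm:chief}. By Thompson's critical subgroup theorem
\cite[Theorem~5.3.11]{Gorenstein}, there is a characteristic subgroup $L$ of
$Q$ such that $L/Z(L)$ is elementary abelian and
\[
[Q,L] \leq Z(L) = C_Q(L) \, .
\]
Since $p$ is odd, $x \mapsto x^p$ is a homomorphism $L \to Z(L)$. Let $B$ be
its kernel, and set $W = B \cap Z(L)$. Then
\begin{equation}
\label{eqn:BW}
[B,Q] \leq W \leq Z(B) \quad \text{and} \quad [B,B] \leq W \cap Z(Q) \, ,
\end{equation}
where the last inclusion uses the Three Subgroups Lemma.

The group $B$ has exponent dividing $p$ and class at most two. So the addition
$x + y = xy[y,x]^{1/2}$ makes it an $\f$-vector space, on which $S$ acts
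linearly and the group commutator is an alternating bilinear map. Call a
subspace $T$ \emph{abelian} if $[T,T] = 0$. Such a subspace is an elementary
abelian subgroup, and on it the addition is the group multiplication.

\begin{notn}
Among the $A \in \A(S)$ with $A \nleq Q$, fix one with $\abs{A \cap B}$ as
large as possible. Put $C = A \cap B$ and $A_0 = A \cap Q$. Let
$\Lambda = \f A$, let $I$ be its augmentation ideal, and let $I_0$ be the ideal
generated by all $a-1$ with $a \in A_0$.
\end{notn}

\noindent
Every element of order $p$ in $S$ which centralizes $A$ lies in $A$. Hence
$C = \{z \in B \mid zI = 0\}$. Also $BI_0 \subseteq W$, and $W + C$ is abelian.

If $T$ is an abelian $\Lambda$-submodule of $B$ containing $C$, then
$TC_A(T)$ is an abelian group, elementary if $A$ is. Comparing its order with
that of $A$ gives
\begin{equation}
\label{eqn:offender}
\abs{T : C} \leq \abs{A : C_A(T)} \, .
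\end{equation}

\begin{defn}
An abelian submodule $T \supseteq C$ of $B$ is \emph{tight} if equality holds
in~\eqref{eqn:offender}.
\end{defn}

\begin{lemma}
\label{lemma:tight}
Let $z \in B$.
\begin{enumerate}
\item
\label{enum:inQ}
If $T \neq C$ is tight, then $C_A(T) \leq A_0$.
\item
\label{enum:meet}
If $T_1,T_2 \neq C$ are tight and $[T_1,T_2]=0$, then $T_1 \cap T_2$ is tight
and different from~$C$.
\item
\label{enum:orbit}
If $T = zI + C$ is abelian, then it is tight. Moreover the $A$-orbit of $z+C$
in $B/C$ is the whole of $(z+T)/C$, with stabilizer $C_A(T)$.
\item
\label{enum:moves}
If $z\Lambda + C$ is abelian and $zI_0 = 0$, then $zI^2 = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{enum:inQ}): The group $TC_A(T)$ belongs to $\A(S)$ and has a larger
intersection with $B$ than $A$ has. So it lies in~$Q$.

(\ref{enum:meet}): Put $E_i = C_A(T_i)$. Applying \eqref{eqn:offender} to
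$T_1+T_2$, we get
\[
\abs{T_1 \cap T_2 : C}
\geq \frac{\abs{A:E_1}\abs{A:E_2}}{\abs{A : E_1 \cap E_2}}
= \abs{A : E_1E_2} \, .
\]
Now $E_1E_2$ centralizes $T_1 \cap T_2$, and it lies in $A_0 < A$
by~(\ref{enum:inQ}).

(\ref{enum:orbit}): An element $a \in A$ fixes $z+C$ if and only if
$z(a-1)I = 0$. As $\Lambda$ is commutative, this says that $a \in C_A(T)$. So
the orbit has $\abs{A:C_A(T)}$ elements. It is contained in $(z+T)/C$, and
\eqref{eqn:offender} forces equality.

(\ref{enum:moves}): Suppose $zI^2 \neq 0$. Then $T = zI+C$ is tight and
different from $C$, so $C_A(T) \leq A_0$. Thus $C_A(T)$ centralizes
$z\Lambda + C$, and \eqref{eqn:offender} gives $z\Lambda + C = zI + C$. Since
$I$ is nilpotent we obtain $z \in C$, a contradiction.
\end{proof}

\noindent
By \eqref{eqn:BW}, part~(\ref{enum:moves}) applies to every $z \in [B,B]$.
Hence
\begin{equation}
\label{eqn:quadratic}
[B,B] \, I^2 = 0 \, .
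\end{equation}

\begin{lemma}
\label{lemma:cubic}
For each $w \in W$ and $r \in I^2$ there is an $a \in A_0$ with
$wr \equiv w(a-1) \pmod{C}$. In particular $wI^3 \subseteq wI_0$.
\end{lemma}

\begin{proof}
If $wr \in C$, take $a=1$. Otherwise $wI^3 \neq 0$, so there is a
$y \in w\Lambda$ with $yI^2 \neq 0 = yI^3$. By
Lemma~\ref{lemma:tight}(\ref{enum:orbit}), some $a \in A$ satisfies the
congruence. Then $w(a-1-r)I = 0$, and so $yI(a-1) = yIr = 0$. Thus $a$
centralizes the tight submodule $yI + C \neq C$, and $a \in A_0$ by
Lemma~\ref{lemma:tight}(\ref{enum:inQ}). The last assertion follows on
multiplying the congruence by~$I$.
\end{proof}

\section{Chief factors}
\label{section:chief}
\noindent
Lemma~\ref{lemma:cubic} deals with the chief factors in $W$. The main work
concerns $B/W$.

\begin{lemma}
\label{lemma:quartic}
We have $BI^4 \subseteq W$.
\end{lemma}

\begin{proof}
If not, there is an $x \in B$ with $xI^4 \nsubseteq W$ and $xI^5 \subseteq W$.
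The map
\[
(a_1,\ldots,a_4) \longmapsto x(a_1-1)\cdots(a_4-1) + W
\]
from $A^4$ to $B/W$ is nonzero, symmetric, and additive in each variable. Since
$p \geq 5$, it is nonzero on the diagonal. So there is a $g \in A$ such that
$t = g-1$ satisfies $xt^4 \notin W$. We first claim that
\begin{equation}
\label{eqn:abelian}
xt^2\Lambda + W + C \quad \text{is abelian.}
\end{equation}

For $u,v \in B$ and $a \in A$ we have
\[
[u(a-1),v] = [u,va^{-1}](a-1) + [u,v(a^{-1}-1)] \, .
\]
By induction on $i$ it follows that
$[xI^i,xI^j] \subseteq \sum_{k=0}^{i} [x\Lambda, xI^{i+j-k}] \, I^k$. Using
\eqref{eqn:quadratic} and $xI^5 \subseteq Z(B)$, we deduce that
\begin{equation}
\label{eqn:six}
[xI^i,xI^j] = 0 \quad \text{if $i+j \geq 6$.}
\end{equation}
Write $\langle r,s \rangle = [xr,xs]$ for $r,s \in \Lambda$. Let
$\alpha = a-1$ and $\beta = a'-1$, with $a,a' \in A$. Note that
$[u,v]\alpha = [u\alpha,v] + [u,v\alpha] + [u\alpha,v\alpha]$. If $r \in I^i$
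and $s \in I^{3-i}$, then expanding $\langle r,s\rangle \alpha\beta = 0$ and
applying \eqref{eqn:six} yields
\[
\langle r\alpha\beta, s\rangle + \langle r\alpha, s\beta\rangle
+ \langle r\beta, s\alpha\rangle + \langle r, s\alpha\beta\rangle = 0 \, .
\]
For $(r,s,\alpha,\beta)$ substitute in turn $(t,t^2,\alpha,t)$,
$(t,t\alpha,t,t)$ and $(1,t^2\alpha,t,t)$. Since $\langle\,,\rangle$ is
alternating and $\langle 1,t^4\alpha\rangle = 0$, this gives
\begin{align*}
\langle t\alpha,t^3\rangle + \langle t,t^3\alpha\rangle & = 0 \, , \\
-\langle t\alpha,t^3\rangle + 2\langle t^2,t^2\alpha\rangle
+ \langle t,t^3\alpha\rangle & = 0 \, , \\
\langle t^2,t^2\alpha\rangle + 2\langle t,t^3\alpha\rangle & = 0 \, .
\end{align*}
Subtracting the third equation from the sum of the other two leaves
$\langle t^2,t^2\alpha\rangle = 0$. The elements $\alpha$ span $I$, so together
with \eqref{eqn:six} this shows that $xt^2\Lambda$ is abelian. Finally
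$[C,xt^2\Lambda] = [C,x\Lambda]t^2 = 0$ by~\eqref{eqn:quadratic}. This
proves~\eqref{eqn:abelian}.

If $WI^2 = 0$, then $xt^2I_0 \subseteq Wt^2 = 0$, and
Lemma~\ref{lemma:tight}(\ref{enum:moves}) gives $xt^4 = 0$, which is false. So
$wI^2 \neq 0$ for some $w \in W$, and $wI + C \neq C$ is tight. By
Lemma~\ref{lemma:tight}(\ref{enum:meet}), there is a unique smallest tight
submodule $T_0$ with $C < T_0 \leq W + C$. Choose a linear form $\mu$ on $B$
which vanishes on $C$ but not on~$T_0$.

The forms $w \mapsto \mu(ws)$ with $s \in I_0$ make up a subspace of the dual
of~$W$. By Lemma~\ref{lemma:cubic}, the form $w \mapsto \mu(wt^2)$ vanishes on
their common kernel, and hence is one of them. That is, there is an
$s \in I_0$ with $\mu(W(t^2-s)) = 0$. Put $z = x(t^2-s)$. As
$xI_0 \subseteq W$, we have
\begin{equation}
\label{eqn:mu}
z \in xt^2 + W \quad \text{and} \quad \mu(zI_0 + C) = 0 \, .
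\end{equation}

By \eqref{eqn:abelian} and Lemma~\ref{lemma:tight}(\ref{enum:orbit}), the
submodule $T = zI + C$ is tight. It does not lie in $W+C$, because
$zt^2 \notin W$. Lemma~\ref{lemma:tight}(\ref{enum:meet}) and the minimality of
$T_0$ now show that $T_0 < T$. Let $E = C_A(T_0)$, so that
$C_A(T) \leq E \leq A_0$. Let $F$ be the stabilizer in $A$ of
$z + T_0 \in B/T_0$. The orbit of $z+T_0$ is $(z+T)/T_0$ by
Lemma~\ref{lemma:tight}(\ref{enum:orbit}). As $T$ and $T_0$ are tight, it
follows that
\[
\abs{A:F} = \abs{T:T_0} = \abs{E : C_A(T)} > 1 \, .
\]
Consider the submodule
\[
T_1 = C + \sum_{e \in E} z(e-1)\Lambda \subseteq zI_0 + C \subseteq W + C \, .
\]
The $E$-orbit of $z+C$ lies in $(z+T_1)/C$, whence
$\abs{T_1:C} \geq \abs{E:C_A(T)} = \abs{A:F}$. Moreover $F$ centralizes $T_1$,
since $z(f-1)(e-1) \in T_0(e-1) = 0$ for $f \in F$ and $e \in E$. So $T_1$ is
tight and different from $C$. Therefore
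$T_0 \subseteq T_1 \subseteq zI_0 + C$. By \eqref{eqn:mu}, this contradicts the
choice of~$\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chief}]
The chief factors in $W$ are annihilated by $I_0$, and hence by $I^3$, by
Lemma~\ref{lemma:cubic}. Power maps embed each
$\Omega_{k+1}(Z(L))/\Omega_k(Z(L))$ in $W$, so $I^3$ annihilates every chief
factor in $Z(L)$. Since $L/B$ embeds in $Z(L)$, Lemma~\ref{lemma:quartic} shows
that $I^4$ annihilates every chief factor in~$L$.

Set $Q_1 = C_Q(Z(L))$. As $[Q,L] \leq Z(L) = C_Q(L)$, commutation embeds
$Q_1/Z(L)$ in $\Hom(L/Z(L),W)$. Lemma~\ref{lemma:stability} applies to the
action of $Q/Q_1$ on $Z(L)$. So every chief factor of $Q/Z(L)$ is isomorphic to
a section of some $\Hom(X_1,X_2)$, where $X_1$ is a chief factor in $L$ and
$X_2$ is one in~$Z(L)$. This proves~(\ref{enum:four}).
Part~(\ref{enum:six}) follows from~\eqref{eqn:tensor}, as $4+3-1 = 6$.
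\end{proof}

\begin{rk}
The number $6$ cannot be lowered below $4$. Let $Q$ be extraspecial of order
$p^5$ and exponent $p$, let $\mathit{SL}_2(p)$ act on it so that $Q/Z(Q)$ is
the third symmetric power of the natural module, and let
$S = Q\langle g\rangle$ for some $g \in \mathit{SL}_2(p)$ of order $p$. Then
$\langle g \rangle C_Q(g)$ is elementary abelian of order $p^3$, and $Q$ has no
larger abelian subgroup. So $J(S) \nleq Q$, while $g$ has a Jordan block of
size four on the simple module $Q/Z(Q)$.
\end{rk}

\section{Mackey functors}
\label{section:Mackey}
\noindent
By a \emph{Mackey functor} for $G$ we mean a family of finite dimensional
$\f$-spaces $M(P)$, indexed by the $p$-subgroups $P$ of $G$, with restriction,
transfer and conjugation maps satisfying the usual axioms~\cite{TW}. The
example to keep in mind is $H^i(-;X)$ for an $\f G$-module~$X$. The
\emph{norm} of a group is the sum of its elements in the group algebra.

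\begin{defn}
Let $P$ be a $p$-subgroup of $G$ and $U$ a simple $\f[N_G(P)/P]$-module. We say
that $M$ \emph{involves} $U$ if it has a subquotient $M'$ with $M'(P) \cong U$
which vanishes on all proper subgroups of~$P$. If $R \geq P$ is a $p$-subgroup,
we call $U$ \emph{$R$-active} if the norm of $N_R(P)/P$ is nonzero on~$U$.
\end{defn}

\noindent
An $R$-active module is $R_1$-active whenever $P \leq R_1 \leq R$, since the
norm of a subgroup divides the norm of the whole group.

\begin{lemma}
\label{lemma:involves}
Suppose that $M$ involves $U$.
\begin{enumerate}
\item
\label{enum:filter}
In any filtration of $M$ by subfunctors, some factor involves~$U$.
\item
\label{enum:subgroup}
If $P \leq G_1 \leq G$, then the restriction of $M$ to $G_1$ involves every
simple $\f N_{G_1}(P)$-submodule of~$U$.
\item
\label{enum:LHS}
Let $M = H^i(-;X)$, and let $D \leq P$ be normal in $G$. Then there are $a,c$
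with $a+c=i$ and a composition factor $Y$ of $H^c(D;X)$ such that the functor
$H^a(-;Y)$ for $G/D$ involves $U$, at the subgroup $P/D$.
\item
\label{enum:norm}
If $U$ is $R$-active and $P \leq R_1 \trianglelefteq R_2 \leq R$, then the norm
of $R_2/R_1$ is nonzero on $M(R_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M'$ be as in the definition.

(\ref{enum:filter}): The filtration induces one on $M'$, and $U$ is simple.

(\ref{enum:subgroup}): By the Mackey formula, any composite of structure maps
is a sum of maps of the form restriction, then conjugation, then transfer. Those
from $M'(P)$ to itself are zero unless they are conjugations. So the
$G_1$-subfunctor generated by a submodule $U_1$ of $M'(P)$ takes the value
$U_1$ at~$P$.

(\ref{enum:LHS}): For $p$-subgroups $R \geq D$, consider the spectral sequences
\[
H^a(R/D;H^c(D;X)) \Longrightarrow H^{a+c}(R;X) \, .
\]
They arise by taking $R/D$-fixed points in one double complex of
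$\f[G/D]$-modules, and so form a spectral sequence of Mackey functors
for~$G/D$. Apply~(\ref{enum:filter}) to the filtration of the abutment. Then
apply it again, using the long exact sequences which come from a composition
series of $H^c(D;X)$.

(\ref{enum:norm}): By the Mackey formula, $\res^{R_2}_P \tr_P^{R_2}$ acts on
$M'(P)$ as the norm of $N_{R_2}(P)/P$, so it is nonzero. It factors through
$\res^{R_2}_{R_1} \tr_{R_1}^{R_2}$, which is the norm of $R_2/R_1$ on the
section $M'(R_1)$ of $M(R_1)$.
\end{proof}

\section{Elements of small degree}
\label{section:small}

\begin{theorem}
\label{thm:small}
Let $p > b(n)$, and let $i \geq 0$ and $j \geq 1$ satisfy $i+j \leq n$. Let
$P \leq R$ be $p$-subgroups of $G$, and let $V,X$ be $\f G$-modules with $R$
faithful on~$V$. Suppose that $H^i(-;X)$ involves an $R$-active simple
$\f[N_G(P)/P]$-module~$U$. Then $P$ contains every element of $R$ which has
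\begin{enumerate}
\item
degree at most $4$ on each composition factor of $V$; and
\item
degree at most $6j$ on each composition factor of~$X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call an element of $G$ \emph{small} if it has these two properties. Smallness
is preserved by conjugation, and on passing from $G$ to a subgroup. Take a
counterexample with $\abs{G}$ minimal, and let $D$ be generated by the small
elements of~$P$. Then $N_G(P) \leq N_G(D)$.

Some small element of $N_R(D)$ lies outside $P$. For otherwise $D$ is generated
by the small elements of $N_R(D)$, so that $N_R(D)$ is self-normalizing in $R$
and equals $R$; and we would not have a counterexample. By
Lemma~\ref{lemma:involves}(\ref{enum:subgroup}), the groups
$P \leq N_R(D) \leq N_G(D)$ therefore form a counterexample too. Hence
$D \trianglelefteq G$.

Choose $a$, $c$ and $Y$ as in Lemma~\ref{lemma:involves}(\ref{enum:LHS}). As
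$D$ is faithful on $V$, Lemma~\ref{lemma:stability} and \eqref{eqn:tensor} show
that small elements have degree at most $7$ on each $G$-chief factor of~$D$. By
Lemma~\ref{lemma:cohomFactors} they have degree at most $d := 6(j+c)$ on~$Y$.
Since $(a+1) + (j+c) \leq n+1$, we have
\begin{equation}
\label{eqn:bound}
(a+1)d \leq b(n) \leq p-1 \, .
\end{equation}

Use bars for images in $G/D$. As $D$ acts trivially on all simple
$\f G$-modules, smallness makes sense in $\bar G$. The only small element of
$\bar P$ is the identity. Let $\bar T \neq 1$ be generated by the small
elements of $\bar R$. We claim that $Z(\bar T)$ contains a nontrivial small
element. This is clear if $\bar T$ is abelian. Otherwise pick
$h \in Z_2(\bar T) \setminus Z(\bar T)$ and a small element of $\bar T$ which
does not commute with $h$. Their commutator is small by
Lemma~\ref{lemma:commutator}, since $6j<p$.

The small elements of $Z(\bar T)$ thus generate an abelian normal subgroup $E$
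of $\bar R$ with $E \nleq \bar P$. Put $R_2 = \bar P E$. Let $R_1$ be a maximal
subgroup of $R_2$ containing $\bar P$, and pick a small element
$g \in E \setminus R_1$. Put $E_1 = E \cap R_1$. Then $g$ centralizes both
$E_1$ and $R_1/E_1$, so it acts on
\[
H^k(R_1/E_1; H^{a-k}(E_1;Y)) \qquad (0 \leq k \leq a)
\]
through its action on $Y$ alone. In particular it has degree at most $d$ on
each of these $a+1$ spaces. By the spectral sequence and \eqref{eqn:bound}, the
operator $(g-1)^{p-1}$ is zero on $H^a(R_1;Y)$. But this operator is the norm
of $R_2/R_1$, contrary to Lemma~\ref{lemma:involves}(\ref{enum:norm}).
\end{proof}

\section{Vanishing of transfers}
\label{section:vanishing}
\noindent
We now combine Theorems \ref{thm:chief} and~\ref{thm:small}. Only the case
$K=G$ of the next result is needed afterwards, but the induction requires the
general case. We shall use the fact that $J(S) \leq Y \leq S$ implies
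$J(Y) = J(S)$.

\begin{theorem}
\label{thm:contains}
Let $p > b(n)$ and $m \leq n$. Let $K \trianglelefteq G$, and let $P \leq R$ be
$p$-subgroups of~$G$. If $H^m(-)$ involves an $R$-active simple
$\f[N_G(P)/P]$-module $U$, then $J(R \cap K) \leq P$.
\end{theorem}

\begin{proof}
Take a counterexample with $\abs{G}$ minimal, allowing $m \leq n$ to vary. By
Lemma~\ref{lemma:involves}(\ref{enum:subgroup}) we have
$G = \langle R, N_G(P)\rangle$. Let $D$ be the largest normal subgroup of $G$
contained in~$P$. Thus
\begin{equation}
\label{eqn:core}
\text{every subgroup of $P$ normalized by $R$ and $N_G(P)$ lies in $D$.}
\end{equation}

First we show that $D \neq 1$. If $P \cap K = 1$, then $Z(R) \cap K$ is a
nontrivial subgroup of $N_R(P)$ which meets $P$ trivially. It acts trivially on
$H^m(P)$, hence on $U$, and so $U$ is not $R$-active. Therefore
$J_0 := J(P \cap K)$ is nontrivial. Put $S_1 = N_{R \cap K}(J_0)$. If
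$J(S_1) \leq P$, then $J(S_1) = J_0$; so $S_1$ is self-normalizing in
$R \cap K$ and equals $R \cap K$, contrary to assumption. As $N_G(P)$ normalizes
$J_0$, the group $N_G(J_0)$ is then a counterexample, with subgroups $P$,
$N_R(J_0)$ and $N_K(J_0)$. Hence $J_0 \trianglelefteq G$, and $D \neq 1$.

By Lemma~\ref{lemma:involves}(\ref{enum:LHS}) there are $i,j$ with $i+j=m$ and
a composition factor $X$ of $H^j(D)$ such that the functor $H^i(-;X)$ for $G/D$
involves~$U$. Put $C = C_G(X)$, a normal subgroup of $G$ containing $D$. Next
we show that
\begin{equation}
\label{eqn:faithful}
R \cap C = D \, .
\end{equation}
Let $G_1 = CP$ and $R_1 = (R \cap C)P$. The group $N_{G_1}(P) = N_C(P)P$ is
normal in $N_G(P)$, so it acts semisimply on $U$. One of the simple summands,
say $U_1$, is $R_1$-active. Since $G_1$ acts on $X$ as a $p$-group, all its
composition factors on $X$ are trivial. So by
Lemma~\ref{lemma:involves}(\ref{enum:filter}),(\ref{enum:subgroup}) and the
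long exact sequences, the functor $H^i(-)$ for $G_1/D$ involves~$U_1$. The
theorem holds for the smaller group $G_1/D$ and its normal subgroup $C/D$, and
gives $J((R \cap C)/D) \leq P/D$. Hence
\[
J((R \cap C)/D) = J((P \cap C)/D) \, .
\]
The left side is normalized by $R$ and the right side by $N_G(P)$. Both are
therefore trivial by~\eqref{eqn:core}, which proves~\eqref{eqn:faithful}. As
$R \neq D$, it also follows that $X$ is nontrivial and $j \geq 1$.

Now apply Theorem~\ref{thm:chief} to $S = R \cap K$ and $Q = D \cap K$, with
$\Gamma$ induced by $G$, and pick $g \in A \setminus Q$. Then $g \notin D$, and
$g$ centralizes $D/Q$ because $g \in K$. So $g$ has degree at most $6$ on every
$G$-chief factor of~$D$. By Lemma~\ref{lemma:cohomFactors} and
\eqref{eqn:tensor}, it has degree at most $5j+1 \leq 6j$ on~$X$.

Let $V$ be the direct sum of those $G$-chief factors of $D$ on which $g$ has
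degree at most~$4$. These include the chief factors of $D/Q$. By
Theorem~\ref{thm:chief}(\ref{enum:four}), an element which centralizes $V$
centralizes all the chief factors of $D$. It then centralizes $X$, by
Lemma~\ref{lemma:cohomFactors}. So $R/D$ is faithful on $V$
by~\eqref{eqn:faithful}.

Thus Theorem~\ref{thm:small} applies to $G/D$. In the language of its proof,
$R/D$ and $P/D$ have the same small elements. The subgroup which these generate
is normalized by $R$ and $N_G(P)$, and it contains $gD \neq 1$. This
contradicts~\eqref{eqn:core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
Embed $S$ in the symmetric group $G$ on the set $S$ by the regular
representation. Two free actions of a group on the same finite set are
isomorphic, so every isomorphism between subgroups of $S$ is induced by
conjugation in~$G$. Take a composition series of the Mackey functor $H^m(-)$
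for $G$, and let the $F_i$ be the values of its terms at~$S$. Each $\varphi^*$
is a restriction followed by a conjugation, and so respects the series. It
therefore suffices to show that if $\tr_Y^S$ is nonzero on a composition factor
$M$, then $J(S) \leq Y$.

Let $P_0$ be of minimal order with $M(P_0) \neq 0$, and let $\mathscr{C}$ be
its conjugacy class. As $M$ is simple, it is generated by any nonzero submodule
of $M(P)$, for $P \in \mathscr{C}$. The proof of
Lemma~\ref{lemma:involves}(\ref{enum:subgroup}) shows that $M(P)$ is a simple
module, and that $M(Y)$ is spanned by transfers from members of $\mathscr{C}$.
The elements which restrict to zero on all members of $\mathscr{C}$ form a
proper subfunctor of $M$, which must vanish.

So if $\tr_Y^S \neq 0$, then there are $P,P' \in \mathscr{C}$ with $P \leq Y$
and $P' \leq S$ such that $\res^S_{P'} \tr_P^S \neq 0$. By the Mackey formula,
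$P'$ is conjugate to $P$ in $S$, and the norm of $N_S(P)/P$ is nonzero
on~$M(P)$. Thus $M(P)$ is $S$-active, and Theorem~\ref{thm:contains} gives
$J(S) \leq P \leq Y$.
\end{proof}

\section{Failure of control}
\label{section:example}

\begin{theorem}
\label{thm:example}
Let $p$ be an odd prime and $m = (p-1)/2$. There is a finite group $G$, with
Sylow $p$-subgroup $S$, for which restriction $H^m(G) \to H^m(N_G(J(S)))$ is
not surjective.
\end{theorem}

\begin{proof}
Let $\Gamma = \mathit{SL}_2(p)$, and let $V$ be the symmetric square of its
natural module. Then $V$ has a nondegenerate invariant symmetric form and a
basis of weight vectors $v_2,v_0,v_{-2}$. Let $N$ be a vector space of
dimension $d \geq \max(2,m)$, with trivial action. Let $Q$ be the group of
exponent $p$ and class two which corresponds, as in \S\ref{section:tight}, to
the space $(N \otimes V) \oplus \bigwedge^2 N$, where $\bigwedge^2 N$ is
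central and
\[
[u \otimes v, u' \otimes v'] = (v,v') \, u \wedge u' \, .
\]
Put $G = Q \rtimes \Gamma$ and $S = Q\langle g\rangle$, where $g \in \Gamma$
has order $p$ and fixes~$v_2$.

An abelian subspace of $N \otimes V$ has dimension at most $d+1$. To see this,
extend scalars to the algebraic closure. By Borel's fixed point theorem, applied
to the projective variety of abelian subspaces of a given dimension, we may
assume that the subspace is invariant under a Borel subgroup of
$\mathit{SL}_2$. It then has the form $\bigoplus_k N_k \otimes v_k$ with
$N_{-2} \subseteq N_0 \subseteq N_2$. Being abelian forces $\dim N_0 \leq 1$,
and also $\dim N_2 = 1$ if $N_{-2} \neq 0$. This gives the bound.

Consequently no abelian subgroup of $Q$ is larger than the elementary abelian
group generated by $g$, $N \otimes v_2$ and $\bigwedge^2 N$. So
$J(S) \nleq Q$. Hence $J(S)Q = S$, and $H := N_G(J(S))$ equals $N_G(S)$.

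Identify $H^1(Q)$ with $N^* \otimes V$, and choose independent elements
$\lambda_1,\ldots,\lambda_m$ of~$N^*$. The cup product gives a
$\Gamma$-homomorphism
\[
V^{\otimes m} \to H^m(Q) \, , \qquad
w_1 \otimes \cdots \otimes w_m \mapsto \prod_k (\lambda_k \otimes w_k) \, .
\]
The image $y$ of $v_2^{\otimes m}$ is nonzero, as one sees by restricting to
the elementary abelian subgroup $N \otimes v_{-2}$. Now $v_2^{\otimes m}$ lies
in the submodule of symmetric tensors of degree $p-1$ in the natural module.
This is the Steinberg module, which is simple and so embeds in $H^m(Q)$. It is
free of rank one over $\f\langle g\rangle$, and its $g$-fixed line is fixed
pointwise by $N_\Gamma(\langle g\rangle)$ but not by~$\Gamma$. So $y$ is fixed
by $H$ but not by $G$, and $y$ is the image of some $y' \in H^m(Q)$ under the
norm of $\langle g\rangle$. Therefore
\[
\res^H_Q \tr_Q^H y' = \abs{H:S} \, y
\]
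is not $G$-invariant, and $\tr_Q^H y'$ is not a restriction from~$G$.
\end{proof}

\end{document}
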